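\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\widetilde{\mathrm{PP}}}
\newcommand{\pp}{\widetilde{\mathrm{pp}}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Congruences for Partition Pairs with Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of Jennings-Shaffer's congruences modulo $3$ and $5$ for
a family of partition pairs, and of their refinement by the paircrank. We
multiply the two-variable generating function by two theta functions and note
which monomials are missing from the products. This gives the congruence
modulo $3$ at once, and those modulo $5$ by induction on the coefficients.
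\end{abstract}

\maketitle

\section{Introduction}

Write $s(\pi)$, $\ell(\pi)$, and $\#(\pi)$ for the smallest part, the largest
part, and the number of parts of a partition $\pi$, with $s(\emptyset)=\infty$
and $\ell(\emptyset)=0$. Let $\PP$ be the set of pairs of partitions
$(\pi_1,\pi_2)$ with
\[
\pi_1\ne\emptyset,\qquad s(\pi_1)\le s(\pi_2),\qquad \ell(\pi_2)<2s(\pi_1),
\]
and let $\pp(n)$ count the pairs in $\PP$ of size $n$, meaning that their parts
add up to $n$. For $n=1,\dots,5$ the values are $1,3,5,10,15$. The purpose of
this note is to reprove the following theorem of Jennings-Shaffer \cite{JS}.

\begin{theorem}\label{Congruences}
For all $n\ge0$,
\begin{align*}
\pp(3n+2)&\equiv0\pmod 3,\\
\pp(5n+3)\equiv\pp(5n+4)&\equiv0\pmod 5.
\end{align*}
\end{theorem}

Throughout, $0<|q|<1$, $z\neq0$, and
\begin{gather*}
(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k),\qquad
(z_1,\dots,z_r;q)_\infty=(z_1;q)_\infty\cdots(z_r;q)_\infty,\\
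j(z;q)=(z,q/z,q;q)_\infty.
\end{gather*}
The pairs with $s(\pi_1)=n$ are generated by
$q^n/\big((q^n;q)_\infty(q^n;q)_n\big)$. Hence $\sum\pp(n)q^n$ is the value at
$z=1$ of the series
\[
\PP(z,q)=\sum_{n=1}^\infty\frac{q^n(q^{2n};q)_\infty}{(zq^n,q^n/z;q)_\infty}
=\sum_{n=0}^\infty\sum_{m\in\Z}C(m,n)z^mq^n
\]
introduced in \cite{JS}. Clearly $C(-m,n)=C(m,n)$. Let $C(k,t,n)$ be the sum of
the $C(m,n)$ with $m\equiv k\pmod t$. If $t$ is prime, $\zeta_t$ is a primitive
$t$th root of unity, and the $e_k$ are integers, then
\begin{equation}\label{Cyclo}
e_0+e_1\zeta_t+\dots+e_{t-1}\zeta_t^{t-1}=0
\quad\Longleftrightarrow\quad e_0=e_1=\dots=e_{t-1}.
\end{equation}
So if $q^N$ is absent from $\PP(\zeta_t,q)$, then the $t$ integers $C(k,t,N)$
are equal, and $t$ divides their sum $\pp(N)$.

Theorem \ref{Congruences} is therefore a consequence of the equations
$A_2=B_3=B_4=0$ in the two dissections below. To describe the other components,
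put
\begin{equation}\label{hDef}
h_m=\sum_{s=0}^\infty(-1)^{m+s}q^{\binom{m+1}2+\binom s2+2ms}
=(-1)^mq^{-3\binom m2}\sum_{k=2m}^\infty(-1)^kq^{\binom k2}
\end{equation}
for $m\in\Z$, where $k=s+2m$, and define power series $H_{t,r}$ by
\[
\sum_{m\in\Z}h_{tm}=\sum_{r=0}^{t-1}q^rH_{t,r}(q^t).
\]

\begin{theorem}\label{Three}
We have $\PP(\zeta_3,q)=\sum_{r=0}^2q^rA_r(q^3)$, where
\[
A_0(q)=\frac{H_{3,0}(q)}{(q;q)_\infty},\qquad
A_1(q)=\frac{H_{3,1}(q)}{(q;q)_\infty},\qquad A_2(q)=0.
\]
\end{theorem}

\begin{theorem}\label{Five}
We have $\PP(\zeta_5,q)=\sum_{r=0}^4q^rB_r(q^5)$, where
\begin{align*}
B_0(q)&=-(\zeta_5+\zeta_5^4)\frac{H_{5,0}(q)}{j(q^2;q^5)},&
B_1(q)&=\frac{H_{5,1}(q)}{j(q^2;q^5)}
-\frac{j(q;q^5)H_{5,0}(q)}{j(q^2;q^5)^2},\\
B_2(q)&=(\zeta_5^2+\zeta_5^3)\frac{H_{5,3}(q)}{j(q;q^5)},&
B_3(q)&=B_4(q)=0.
\end{align*}
\end{theorem}

In \cite{JS} the nonzero components are expressed instead by products and
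generalized Lambert series. We do not need or rederive those expressions. The
proof there verifies each dissection as a whole. It uses a Bailey pair drawn
from the ${}_6\psi_6$ summation, Bailey's Lemma, ten specializations of a Lambert
series identity of Chan, a three-term theta function identity, and the $3$- and
$5$-dissections of $(q;q)_\infty$. Here the only identities we assume are the
$q$-binomial theorem and the Jacobi triple product, and we show that
$A_2,B_3,B_4$ vanish without knowing the other components.

The combinatorial refinement found in \cite{JS} also follows. To compute the
paircrank of $(\pi_1,\pi_2)$, remove one copy of the smallest part from $\pi_1$,
count the remaining parts that are at least $s(\pi_1)+\#(\pi_2)$, and subtract
$\#(\pi_2)$.

\begin{theorem}\label{Crank}
The paircrank is equidistributed modulo $3$ on the pairs in $\PP$ of size
$3n+2$. It is equidistributed modulo $5$ on those of size $5n+3$, and on those of
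size $5n+4$.
\end{theorem}

Several of our ingredients come from earlier work. Multiplying an
spt-crank-type series by a theta function to get a Hecke--Rogers series, as in
Proposition \ref{Hecke}, and reading off congruences from the exponents, is a
method of Garvan and Jennings-Shaffer \cite{GarvanHR,GJS,JS2}. Proposition
\ref{Lambert} says that $\PP(z,q)=-z\,m(z^2,q^3,q/z)$ in the notation of Hickerson
and Mortenson \cite{HM}. The passage between the two propositions is a limiting
case of their formula for $f_{1,2,1}$, and we prove it directly by the standard
comparison of functional equations.

Closest to our treatment of the modulus $5$ is Garvan's proof \cite{GarvanDyson}
of Dyson's rank conjecture modulo $5$, which also combines two theta multiples.
He evaluates some of their components as products and solves a linear system.
Our induction replaces these steps and requires no evaluations. A quadratic
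residue obstruction and the symmetry of the rank also underlie the bijections of
Li, Lin, and Zang \cite{LLZ}.

At $z=1$, Proposition \ref{Lambert} identifies $\pp(n)$ with the Appell--Lerch
coefficient $a_{1,3}(n)$ of Chan \cite{Chan}. The congruences modulo $5$ are thus
the ones conjectured for $a_{1,3}(n)$ in \cite[Conjecture 7.1]{Chan}. For work on
that list of conjectures see Baruah and Begum \cite{BB} and Ding and Xia
\cite{DX}. We have not been able to consult \cite{DX}, and we claim no priority
for this consequence.

Section 2 contains the two theta multiples. Theorems \ref{Three}, \ref{Five},
and \ref{Crank} are then proved in Sections 3, 4, and 5.

\section{Preliminaries}

We use the Jacobi triple product and the $q$-binomial theorem,
\[
j(z;q)=\sum_{i\in\Z}(-z)^iq^{\binom i2},\qquad
\frac{(ax;q)_\infty}{(x;q)_\infty}=\sum_{k=0}^\infty\frac{(a;q)_k}{(q;q)_k}x^k
\quad(|x|<1),
\]
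along with these classical cases of the latter \cite[Chapters 2 and 3]{Andrews}:
\begin{gather}
(x;q)_\infty=\sum_{s=0}^\infty\frac{(-x)^sq^{\binom s2}}{(q;q)_s}
\quad(\text{all }x),\qquad
\frac1{(x;q)_\infty}=\sum_{r=0}^\infty\frac{x^r}{(q;q)_r}\quad(|x|<1),
\label{Euler}\\
\frac{(z;q)_a(q/z;q)_b}{(q;q)_{a+b}}
=\sum_{m=-b}^a\frac{(-z)^mq^{\binom m2}}{(q;q)_{a-m}(q;q)_{b+m}}
\qquad(a,b\ge0).\label{Finite}
\end{gather}
From its definition, $j(z;q)$ satisfies $j(qz;q)=-z^{-1}j(z;q)$, and its zeros
are simple and lie at the integer powers of $q$.

\begin{proposition}\label{Hecke}
We have
\begin{equation}\label{HeckeEq}
j(z;q)\,\PP(z,q)=\sum_{m\in\Z}h_mz^m.
\end{equation}
The series converges for all $z\ne0$, and $h_{1-m}=-h_m$.
\end{proposition}

\begin{proof}
By \eqref{Finite}, the left side is
\begin{multline*}
(q;q)_\infty^2\sum_{n=1}^\infty q^n\frac{(z;q)_n(q/z;q)_{n-1}}{(q;q)_{2n-1}}\\
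=\sum_{m\in\Z}(-z)^mq^{\binom m2}
\sum_{n\ge\max(m,1-m)}q^n(q^{n-m+1},q^{n+m};q)_\infty .
\end{multline*}
This converges absolutely for all $z\neq0$, and the coefficient of $z^m$ changes
sign under $m\mapsto1-m$. Since $(q^{n+m};q)_\infty=0$ for $n<1-m$, the inner sum
may be taken over $n=m+r$ with $r\ge0$. Expanding $(q^{r+2m};q)_\infty$ by
\eqref{Euler} turns it into
\[
q^m\sum_{s=0}^\infty(-1)^sq^{\binom s2+2ms}\cdot
\frac{(q;q)_\infty}{(q;q)_s}\sum_{r=0}^\infty\frac{q^{r(s+1)}}{(q;q)_r}
=q^m\sum_{s=0}^\infty(-1)^sq^{\binom s2+2ms},
\]
where we used \eqref{Euler} again. So the coefficient of $z^m$ is $h_m$.
\end{proof}

In particular, for $m\ge1$ both $h_m$ and $h_{1-m}$ are power series divisible by
$q^{m}$, so \eqref{HeckeEq} is also an identity of power series in $q$.

\begin{proposition}\label{Lambert}
Let $\theta(z)=j(q^2z;q^3)=\sum_{i\in\Z}(-z)^iq^{i(3i+1)/2}$. Then
\begin{equation}\label{LambertEq}
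\theta(z)\,\PP(z,q)=\sum_{n\in\Z}\frac{(-z)^{-n}q^{(n+1)(3n+2)/2}}{1-zq^{3n+1}}.
\end{equation}
\end{proposition}

\begin{proof}
Call the right side $L(z)$. We show that both $\PP(z,q)$ and $L(z)/\theta(z)$
satisfy
\begin{equation}\label{FE}
f(z)-q^{-6}z^{-4}f(q^3z)=q^{-3}z^{-3}-z^{-1}.
\end{equation}

The second form in \eqref{hDef} gives
\[
h_m+q^{3m}h_{m+1}=(-1)^mq^{\binom m2}(q^m-q^{3m}).
\]
Multiplying by $z^m$ and summing over $m$ yields
\[
j(z;q)\PP(z,q)+q^{-3}z^{-1}j(q^3z;q)\PP(q^3z,q)=j(qz;q)-j(q^3z;q).
\]
Since $j(q^3z;q)=-q^{-3}z^{-3}j(z;q)$, division by $j(z;q)$ gives \eqref{FE} for
$\PP(z,q)$.

Next write $L(z)=\sum_n t_n/(1-x_n)$, where $t_n$ is the numerator in
\eqref{LambertEq} and $x_n=zq^{3n+1}$. The substitution $(z,n)\mapsto(q^3z,n-1)$
fixes $x_n$ and sends $t_n$ to $-q^4z^3t_nx_n^{-2}$. As
$x^{-2}/(1-x)=1/(1-x)+x^{-1}+x^{-2}$, we get
\[
L(q^3z)=-q^4z^3\Big(L(z)+\sum_{n\in\Z}t_nx_n^{-1}+\sum_{n\in\Z}t_nx_n^{-2}\Big).
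\]
Setting $n=-i$ in the first sum and $n=1-i$ in the second shows that they equal
$z^{-1}\theta(z)$ and $-q^{-3}z^{-3}\theta(z)$. Division by
$\theta(q^3z)=-q^{-2}z^{-1}\theta(z)$ gives \eqref{FE} for $L/\theta$.

The poles of $L$ and the zeros of $\theta$ are simple, and lie at $z=q^k$ with
$k\equiv2$ and $k\equiv1\pmod3$ respectively. By this and Proposition
\ref{Hecke}, the function
\[
D(z)=j(z;q)\big(\PP(z,q)-L(z)/\theta(z)\big)=\sum_{m\in\Z}d_mz^m
\]
is holomorphic for $z\ne0$. By \eqref{FE} it satisfies
$D(z)+q^{-3}z^{-1}D(q^3z)=0$. Hence $d_m+q^{3m}d_{m+1}=0$, and so
$d_m=(-1)^mq^{-3\binom m2}d_0$. Convergence at $z=1$ forces $d_0=0$, and
therefore $D=0$.
\end{proof}

\section{Proof of Theorem \ref{Three}}

Put $z=\zeta_3$ in \eqref{HeckeEq}. On the left,
$j(\zeta_3;q)=(1-\zeta_3)(q^3;q^3)_\infty$. On the right, $h_{1-m}=-h_m$ gives
$\sum_m h_{3m+1}=-\sum_m h_{3m}$ and $\sum_m h_{3m+2}=0$. Thus
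\[
\PP(\zeta_3,q)=\frac1{(q^3;q^3)_\infty}\sum_{m\in\Z}h_{3m}.
\]
By \eqref{hDef}, every exponent of $q$ in the sum is congruent modulo $3$ to some
$\binom k2$, hence to $0$ or $1$. \qed

\section{Proof of Theorem \ref{Five}}

Let $\zeta=\zeta_5$. For $S\subseteq(\Z/5\Z)^2$, we say that a power series
$\sum a_nq^n$ is \emph{supported on $S$} if each $a_n$ is an integer linear
combination of the $\zeta^m$ with $(m,n)\in S$. Such series form an additive
group. The product of series supported on $S$ and on $S'$ is supported on the
sumset $S+S'$.

Reducing modulo $5$, define
\begin{gather*}
P=\{(k,\,1-k^2):k\in\Z\},\\
T_1=\{(i,\,i(i-1)/2):i\in\Z\},\qquad T_2=\{(i,\,i(3i+1)/2):i\in\Z\}.
\end{gather*}
Then $j(\zeta;q)$ is supported on $T_1$ and $\theta(\zeta)$ on $T_2$. For each
set and each residue $n$, the following table lists the $m$ for which $(m,n)$
lies in the set.
\[
\begin{array}{c|ccccc}
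 & n=0 & n=1 & n=2 & n=3 & n=4\\ \hline
P & \{1,4\} & \{0\} & \{2,3\} & \emptyset & \emptyset\\
T_1 & \{0,1\} & \{2,4\} & \emptyset & \{3\} & \emptyset\\
T_2 & \{0,3\} & \{4\} & \{1,2\} & \emptyset & \emptyset\\ \hline
T_1+P & \{0,1,2,4\} & \{0,1,3\} & \{2,3,4\} & \{0,1,2,4\} & \{3\}\\
T_2+P & \{1,2,4\} & \{0,3\} & \{0,1,2,3,4\} & \{1,2\} & \{0,3,4\}
\end{array}
\]

\begin{lemma}\label{Supports}
The series $j(\zeta;q)\PP(\zeta,q)$ is supported on $T_1+P$, and
$\theta(\zeta)\PP(\zeta,q)$ is supported on $T_2+P$.
\end{lemma}

\begin{proof}
For every integer $s$, the points $\big(\pm(2s+1),-3\binom{s+1}2\big)$ lie in
$P$, because $1-(2s+1)^2=-8\binom{s+1}2$. Up to sign, each monomial on the right
of \eqref{HeckeEq} has the form
\[
z^mq^{\binom{m+1}2+\binom s2+2ms}
=z^iq^{i(i-1)/2}\cdot z^{-2s-1}q^{-3\binom{s+1}2},\qquad i=m+2s+1.
\]
Expand each term on the right of \eqref{LambertEq} as a geometric series, in
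$zq^{3n+1}$ if $n\ge0$ and in its reciprocal if $n<0$. Up to sign, each monomial
has the form
\[
z^{s-n}q^{(n+1)(3n+2)/2+s(3n+1)}
=z^iq^{i(3i+1)/2}\cdot z^{2s+1}q^{-3\binom{s+1}2},\qquad i=-n-s-1,
\]
with $s\in\Z$. Now put $z=\zeta$.
\end{proof}

\begin{proposition}\label{Induction}
The series $\PP(\zeta,q)$ is supported on $P$.
\end{proposition}

\begin{proof}
Write $\PP(\zeta,q)=\sum_{n\ge0}f_nq^n$. Let $N\ge0$, and assume inductively that
$\sum_{n<N}f_nq^n$ is supported on $P$. Subtracting its contribution from the
series in Lemma \ref{Supports}, we see that
\[
j(\zeta;q)\sum_{n\ge N}f_nq^n\qquad\text{and}\qquad
\theta(\zeta)\sum_{n\ge N}f_nq^n
\]
are supported on $T_1+P$ and $T_2+P$ respectively. Their coefficients of $q^N$
are $(1-\zeta)f_N$ and $f_N$. Let $a,b,c$ denote $C(0,5,N)$, $C(1,5,N)$,
$C(2,5,N)$. Since $C(-m,N)=C(m,N)$,
\begin{align*}
f_N&=a+b\zeta+c\zeta^2+c\zeta^3+b\zeta^4,\\
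(1-\zeta)f_N&=(a-b)+(b-a)\zeta+(c-b)\zeta^2+0\cdot\zeta^3+(b-c)\zeta^4.
\end{align*}
By \eqref{Cyclo}, if a sum $\sum_{m=0}^4e_m\zeta^m$ with $e_m\in\Z$ is an integer
combination of the $\zeta^m$ with $m\in M$, then the $e_m$ with $m\notin M$ are
all equal. The table above therefore gives the following.
\[
\begin{array}{c|c|c|l|l}
N\bmod5&\text{set used}&\text{missing }m&\text{equalities}&f_N\\ \hline
0&T_2+P&0,3&a=c&(b-a)(\zeta+\zeta^4)\\
1&T_2+P&1,2,4&b=c&a-b\\
2&T_1+P&0,1&a-b=b-a&(c-a)(\zeta^2+\zeta^3)\\
3&T_2+P&0,3,4&a=c=b&0\\
4&T_1+P&0,1,2,4&a-b=b-a=c-b&0
\end{array}
\]
In every case $f_Nq^N$ is supported on $P$, which completes the induction.
\end{proof}

As $P$ has no point with $n=3$ or $n=4$, we have $B_3=B_4=0$, and the proof of
Theorem \ref{Congruences} is complete.

It remains to read off $B_0$, $B_1$, and $B_2$. Put $\psi=\zeta^2+\zeta^3$, so
that $\zeta+\zeta^4=-1-\psi$ and $\psi^2=1-\psi$. By Proposition \ref{Induction},
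\[
B_0=-(1+\psi)b_0,\qquad B_1=b_1,\qquad B_2=\psi b_2,\qquad
\text{with } b_0,b_1,b_2\in\Z[[q]].
\]
In both $j(z;q)$ and $\sum h_mz^m$, the coefficients of $z^m$ and $z^{1-m}$ are
opposite. So setting $z=\zeta$ in \eqref{HeckeEq} and dividing by $1-\zeta$ gives
\[
\big(j(q^{10};q^{25})+\psi q\,j(q^5;q^{25})\big)\PP(\zeta,q)
=\sum_{m\in\Z}h_{5m}+\psi\sum_{m\in\Z}h_{5m+2}.
\]
Take the coefficient of $1$ with respect to the basis $1,\psi$ of
$\mathbb Q(\psi)$. The exponents congruent to $0$, $1$, and $3$ modulo $5$ give
\[
-j(q^2;q^5)b_0=H_{5,0},\qquad j(q^2;q^5)b_1-j(q;q^5)b_0=H_{5,1},\qquad
j(q;q^5)b_2=H_{5,3}.
\]
These are the stated formulas. \qed

\section{Proof of Theorem \ref{Crank}}

By \eqref{Cyclo} and Theorems \ref{Three} and \ref{Five}, it is enough to show
that $C(m,n)$ counts the pairs of size $n$ with paircrank $m$. We include the
argument of \cite[Section 5]{JS} for completeness. For $|z|=1$, the $q$-binomial
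theorem with $a=zq^n$ and $x=q^n/z$ gives
\[
\PP(z,q)=\sum_{n=1}^\infty\sum_{k=0}^\infty
z^{-k}\cdot\frac{q^n}{(q^n;q)_k(zq^{n+k};q)_\infty}\cdot
\frac{q^{nk}(q^n;q)_k}{(q;q)_k}.
\]
The last factor is $q^{nk}$ times a Gaussian polynomial, and it generates the
partitions $\pi_2$ into $k$ parts from $\{n,\dots,2n-1\}$. The middle factor
generates the partitions $\pi_1$ with smallest part $n$, where $z$ marks the
parts of size at least $n+k$ that remain after one copy of $n$ is removed. The
total exponent of $z$ is thus the paircrank. \qed

\begin{thebibliography}{99}

\bibitem{Andrews}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{BB}
N.~D. Baruah and N.~M. Begum, Proofs of some conjectures of Chan on
Appell--Lerch sums, arXiv:1807.03957.

\bibitem{Chan}
S.~H. Chan, Congruences for Ramanujan's $\phi$ function, \emph{Acta Arith.}
\textbf{153} (2012), 161--189.

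\bibitem{DX}
W.~H. Ding and E.~X.~W. Xia, Arithmetic properties for Appell--Lerch sums,
\emph{Ramanujan J.} (2021).

\bibitem{GarvanHR}
F.~G. Garvan, Universal mock theta functions and two-variable Hecke--Rogers
identities, arXiv:1402.1884.

\bibitem{GarvanDyson}
F.~G. Garvan, A new approach to the Dyson rank conjectures, arXiv:2012.06676.

\bibitem{GJS}
F.~G. Garvan and C.~Jennings-Shaffer, Exotic Bailey--Slater spt-functions II:
Hecke--Rogers-type double sums and Bailey pairs from groups A, C, E,
arXiv:1501.06843.

\bibitem{HM}
D.~Hickerson and E.~Mortenson, Hecke-type double sums, Appell--Lerch sums, and
mock theta functions (I), arXiv:1208.1421.

\bibitem{JS}
C.~Jennings-Shaffer, Congruences for partition pairs with conditions,
arXiv:1408.5061.

\bibitem{JS2}
C.~Jennings-Shaffer, Some smallest parts functions from variations of Bailey's
Lemma, arXiv:1506.05344.

\bibitem{LLZ}
M.~Li, H.~Lin, and W.~J.~T. Zang, Explicit bijections of Ramanujan congruences
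based on rank and crank, arXiv:2612.39290.

\end{thebibliography}

\end{document}
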